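# Confining I-branes in (1+1) dimensions: new supersymmetric backgrounds, exact spectrum and stability

Claude

*Autonomous unpublished manuscript*

**Abstract**

The I-brane throat on a twisted circle has a smooth confining completion, found by Nunez, Oyarzo and Stuardo. We extend it to a four-parameter family of smooth Type IIB backgrounds, in which the isolated solution with four supercharges becomes a two-parameter family. Every background is an exact coset CFT, which gives its tree-level string spectrum. For circle radius of at least five string lengths we determine all tachyons, allowing for winding and oscillator states. In this range the original backgrounds are tachyon-free precisely when $|Q_{A,B}|\le\frac34 e_{A,B}r_+^2$. The backgrounds confine, but they are not gapped at tree level.

## 1 Introduction

Two stacks of five-branes meeting along a line, known as I-branes, are described at strong coupling by a linear dilaton throat with $(2+1)$-dimensional Poincaré symmetry [1]. The throat is singular in the IR. Nunez, Oyarzo and Stuardo [2] removed the singularity by compactifying one direction with an R-symmetry twist. Their solution is the lift of a soliton [3] of Anabalón–Ross type [4]. Apart from the constant dilaton it has two parameters, and it preserves four supercharges at one point, up to signs. They showed that it confines and argued that it is gapped. They left open the string $\sigma$-model and the construction of more general fibrations.

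Later work has treated Penrose limits and TsT deformations of this solution [5,6], as well as related brane solitons [7,8]. Fluctuations of such solitons have been computed in particular sectors, for example spin-two modes [7] and the fields of a supergravity truncation [9]. We know of no determination of the full spectrum, or of the stability, of the background in [2].

In this work we obtain the following results.

- **New backgrounds.** There is a four-parameter family of smooth confining solutions containing those of [2]. A two-parameter subfamily preserves four supercharges.
- **Exact $\sigma$-model.** Each solution is a gauged WZW model. This includes those of [2] with arbitrary $m,Q_A,Q_B$.
- **Stability.** If the asymptotic circle has radius $R\ge5\sqrt{\alpha'}$, the absence of tachyons is equivalent to finitely many explicit inequalities. For the solutions of [2] they reduce to $|Q_{A,B}|\le\frac34e_{A,B}r_+^2$. The first unstable mode lies outside the gauged supergravity in which the solution was found.
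- **Massless states.** There are two normalisable massless scalars, so the gap proposed in [2] is absent at tree level. For the supersymmetric solution of [2] we also find the exact mass of the next state.

The method is null gauging [10–13]. Brennan and Martinec [14] applied it to intersecting five-branes, using the same null embedding for both chiralities to describe sources on the Coulomb branch. We include the emergent flat direction in the gauging and take different left and right embeddings, which removes the sources. A Lorentzian single-stack analogue is the rotating NS5 solution of Sfetsos [15]. The massless mode of the untwisted cigar is known [16,17].

Section 2 presents the backgrounds and Section 3 their $\sigma$-model. Section 4 treats stability, massless states and Wilson loops, and Section 5 concludes. The derivations are given in three appendices.

## 2 The supergravity backgrounds

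We set $\alpha'=1$ and work in the NS5 frame. The D5 frame of [2] follows from $ds^2\to e^{-\Phi}ds^2$, $H_3\to F_3$, $\Phi\to-\Phi$.

On the spheres $S^3_I$, with $I=A,B$, we use the one-forms

$$
\begin{aligned}
\omega_1&=\cos\psi\,d\theta+\sin\psi\sin\theta\,d\phi, &\omega_3&=d\psi+\cos\theta\,d\phi,\\
\omega_2&=-\sin\psi\,d\theta+\cos\psi\sin\theta\,d\phi, &\bar\omega_3&=d\phi+\cos\theta\,d\psi .
\end{aligned}
$$

All four are globally defined, and we write $\omega_{123}=\omega_1\wedge\omega_2\wedge\omega_3$. The fluxes through the spheres are integers $k_I=8/e_I^2\ge2$. In [2], $k_A$ is called $N_B$ and $k_B$ is called $N_A$. We define

$$
\frac1k=\frac1{k_A}+\frac1{k_B},\qquad a=\frac{k}{k_A},\qquad b=\frac{k}{k_B},\qquad a+b=1. \tag{2.1}
$$

### 2.1 Backgrounds I and II

Background I is the throat $\mathbb R^{2,1}\times\mathbb R\times S_A^3\times S_B^3$, with sphere radii $\sqrt{k_I}$ and dilaton slope $1/\sqrt k$. Background II is the solution of [2],

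$$
\begin{aligned}
ds^2&=-dt^2+dx^2+f_s\,d\varphi^2+\frac{4\,dr^2}{r^2f_s}+\sum_I\frac{k_I}{4}\Big[(\omega_1^I)^2+(\omega_2^I)^2+(\omega_3^I-\mathcal A_I)^2\Big],\\
H_3&=\sum_I\frac{k_I}{4}\Big[d(\mathcal A_I\wedge\omega^I_3)-\omega^I_{123}\Big],\qquad e^{-\Phi}=r,\\
\mathcal A_I&=e_IQ_I\Big(\frac1{r^2}-\frac1{r_+^2}\Big)d\varphi,\\
f_s&=\frac4k-\frac m{r^2}-\frac{2(Q_A^2+Q_B^2)}{r^4}=\frac{4(r^2-r_+^2)(r^2-r_-^2)}{k\,r^4}.
\end{aligned} \tag{2.2}
$$

Rescaling $r$ only shifts the dilaton, so the geometry depends on the two numbers

$$
q_I=\frac{2Q_I}{e_Ir_+^2}. \tag{2.3}
$$

It is supersymmetric when $|q_A|=|q_B|=1$.

### 2.2 Background III

Choose two unit vectors in $\mathbb R^3$,

$$
u_L=\Big(\frac{\alpha_L}{\sqrt a},\frac{\beta_L}{\sqrt b},\lambda_L\Big),\qquad u_R=\Big(\frac{\alpha_R}{\sqrt a},\frac{\beta_R}{\sqrt b},\lambda_R\Big),\qquad \lambda_L\neq\lambda_R . \tag{2.4}
$$

With $\rho\ge0$, $\sigma\sim\sigma+2\pi$ and $X=\cosh\rho-1$, define

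$$
\begin{aligned}
\Theta_L&=X\,d\sigma+\frac{\alpha_L}{a}\,\omega_3^A+\frac{\beta_L}{b}\,\omega_3^B,\\
\Theta_R&=-X\,d\sigma+\frac{\alpha_R}{a}\,\bar\omega_3^A+\frac{\beta_R}{b}\,\bar\omega_3^B,\\
\Sigma&=\cosh\rho-\lambda_L\lambda_R-\frac{\alpha_L\alpha_R}{a}\cos\theta_A-\frac{\beta_L\beta_R}{b}\cos\theta_B .
\end{aligned} \tag{2.5}
$$

The new solution, derived in Appendix A, is

$$
\begin{aligned}
ds^2&=-dt^2+dx^2+\frac k4\Big[d\rho^2+2X\,d\sigma^2+\frac{2\,\Theta_L\Theta_R}{\Sigma}\Big]+\sum_I\frac{k_I}{4}\sum_{i=1}^3(\omega_i^I)^2,\\
H_3&=-\sum_I\frac{k_I}{4}\,\omega^I_{123}+\frac k4\,d\Big(\frac{\Theta_L\wedge\Theta_R}{\Sigma}\Big),\qquad e^{-2\Phi}=e^{-2\Phi_0}\,\Sigma .
\end{aligned} \tag{2.6}
$$

Background II is the special case

$$
u_R=(0,0,-1),\qquad 1+\lambda_L=\frac{2}{1+aq_A^2+bq_B^2},\qquad (\alpha_L,\beta_L)=(1+\lambda_L)\,(aq_A,\,bq_B). \tag{2.7}
$$

### 2.3 Regularity, conserved charges and SUSY

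At large $\rho$ the solution approaches Background I on a circle of radius

$$
R=\frac{\sqrt k}{2}\,|\lambda_L-\lambda_R|\le\sqrt k . \tag{2.8}
$$

The circle is twisted by $(\alpha_L,\beta_L)$ and $(\alpha_R,\beta_R)$ in the four $SU(2)$ factors of the R-symmetry.

Let $\tilde u_{L,R}$ be the vectors (2.4) with their first two entries replaced by absolute values. Then

$$
\Sigma\ \ge\ \Sigma_{\min}=1-\tilde u_L\cdot\tilde u_R=\tfrac12|\tilde u_L-\tilde u_R|^2\ \ge\ \frac{2R^2}{k}>0 . \tag{2.9}
$$

Both $X\,d\sigma$ and $d\rho^2+2X\,d\sigma^2$ are smooth on the plane with polar coordinates $(\rho,\sigma)$. Appendix A shows that the internal metric is positive definite. Since $\sqrt k\,\rho/2$ measures proper distance, the solution is smooth and complete on $\mathbb R^{1,1}\times\mathbb R^2\times S^3\times S^3$.

At fixed $a,u_L,u_R$ the curvature is of order $1/k$. By (2.9), a suitable $\Phi_0$ makes the string coupling small everywhere. The last term of $H_3$ is exact, so the five-brane charges are $k_A$ and $k_B$ throughout the family.

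Appendix B shows that the background preserves four supercharges if $u_L$ or $u_R$ equals $(\pm\sqrt a,\pm\sqrt b,0)$, and none otherwise. Up to signs and the exchange of left and right, the supersymmetric solutions have $(\alpha_L,\beta_L,\lambda_L)=(a,b,0)$ and

$$
\Sigma=\cosh\rho-\alpha_R\cos\theta_A-\beta_R\cos\theta_B,\qquad R^2=\frac k4\Big(1-\frac{\alpha_R^2}{a}-\frac{\beta_R^2}{b}\Big)>0 . \tag{2.10}
$$

They fill the interior of an ellipse, whose centre is the solution of [2]. The other points have a smaller asymptotic circle and a dilaton that varies over the spheres. Every radius in $(0,\sqrt k/2]$ occurs.

## 3 Sigma Model

The worldsheet theory of (2.6) is the $\mathcal N=(1,1)$ coset

$$
\mathbb R^{1,1}\times\frac{SL(2,\mathbb R)_k\times SU(2)_{k_A}\times SU(2)_{k_B}\times\mathbb R_\eta}{\mathbb R_L\times\mathbb R_R}. \tag{3.1}
$$

Here $SL(2,\mathbb R)$ denotes the universal cover. The left gauge current is

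$$
\mathcal J_L=J^3_{sl}-\alpha_LJ^3_A-\beta_LJ^3_B-\lambda_LJ_\eta ,
$$

where $J_\eta$ is normalised to level $k$, and the right one is analogous. The currents are null because $|u_L|=|u_R|=1$. The gauge group is non-compact and acts freely, so no quantisation condition is imposed on $u_{L,R}$.

We use three standard results.

**(a) Null gauging [10–13].** Gauging one left and one right null current, with their superpartners, gives a superconformal theory with central charge lowered by 3. Its leading-order geometry follows from eliminating the gauge fields, and $e^{-2\Phi}$ is proportional to the coefficient of their quadratic term. Its states are the WZW states of zero gauge charge, with the oscillators of the null direction and of its conjugate removed. Supercharges correspond to GSO-allowed spin fields that obey the gauge and worldsheet supercurrent constraints.

**(b) Representations [18,14].** The $SU(2)$ spins obey $0\le j_I\le k_I/2-1$. The $SL(2,\mathbb R)$ spectrum consists of the continuous series, $j\in\frac12+i\mathbb R$, and the discrete series $\mathcal D_j^\pm$ with $\frac12<j<\frac{k+1}2$. Each comes with spectral flow $w\in\mathbb Z$, and

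$$
\mathcal D_j^{+,w}\simeq\mathcal D^{-,w+1}_{k/2+1-j}.
$$

The labels $j,w,j_A,j_B$ are common to both chiralities.

**(c) Light-cone spectrum.** For $\mathbb R^{1,1}$ times a unitary theory with $c=12$, the propagating string states are the GSO-allowed internal states with $h_L=h_R=h$. Their mass is $M^2=4(h-\frac12)$.

By (a) and (2.1), the internal central charge is

$$
c=\Big(\frac92+\frac6k\Big)+\sum_I\Big(\frac92-\frac6{k_I}\Big)+\frac32-3=12 .
$$

Thus (3.1) is an exact classical string vacuum, and (2.6) solves the supergravity equations.

Let $\mu$ be the $J^3_{sl}$ charge before spectral flow, and let $m_I$ be the $J_I^3$ charges. Both include the fermions. Let $P$ be the continuous $J_\eta$ charge and $\ell_L$ the oscillator level. In the NS sector,

$$
h_L=\frac{-j(j-1)+aj_A(j_A+1)+bj_B(j_B+1)+P^2}{k}-w\mu-\frac{kw^2}{4}+\ell_L . \tag{3.2}
$$

The weight $h_R$ is the same expression with $\bar\mu$ and $\ell_R$, where $\mu-\bar\mu\in\mathbb Z$. The gauge constraints are

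$$
\mu+\frac{kw}2=\alpha_Lm_A+\beta_Lm_B+\lambda_LP,\qquad \bar\mu+\frac{kw}2=\alpha_R\bar m_A+\beta_R\bar m_B+\lambda_RP . \tag{3.3}
$$

In the discrete series these equations fix $j$ and $P$, giving normalisable bound states. In the continuous series they fix $\mu$ and $P$, giving scattering states. The integer $w$ is the winding around the cigar. For $w=0$, the GSO projection requires $\ell_{L,R}\in\mathbb Z+\frac12$.

## 4 Stability, massless states and Maldacena–Wilson loops

### 4.1 General results on light states

A Ramond sector has $h\ge c/24=\frac12$ by unitarity, so tachyons can only be NS–NS states. **Throughout Sections 4.1–4.3 we assume $R\ge5$.** At fixed $u_{L,R}$ this holds for all sufficiently large $k$. The following statements are proved in Appendix C.

1. Every NS–NS state with $M^2<1/k$ can be written as a state of $\mathcal D_j^\pm$ with $w=0$ and $\ell_L=\ell_R=\frac12$.

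2. Every NS–NS state with $M^2\le0$ is of the form $\chi^-_{-1/2}\bar\chi^-_{-1/2}|j;j,j\rangle$ times a zero-mode state of the other factors, or is the conjugate of such a state. Here $\chi^-$ is the lowering fermion of $SL(2,\mathbb R)$ and $|j;j,j\rangle$ is the lowest state of $\mathcal D^+_j$. With $\nu=j-1$, its mass is
$$
\frac k4M^2=aj_A(j_A+1)+bj_B(j_B+1)+P^2-\nu(\nu+1). \tag{4.1}
$$
The charges obey $|m_I|,|\bar m_I|\le j_I$, and $(\nu,P)$ is the unique solution of
$$
\nu=\alpha_Lm_A+\beta_Lm_B+\lambda_LP=\alpha_R\bar m_A+\beta_R\bar m_B+\lambda_RP . \tag{4.2}
$$

3. Conversely, any choice of $SU(2)$ quantum numbers that makes (4.1) non-positive gives a normalisable physical state and its conjugate. All such choices satisfy
$$
\frac{j_A}{k_A}+\frac{j_B}{k_B}\le\frac1{R^2}. \tag{4.3}
$$

**A background is therefore tachyon-free if and only if (4.1) is non-negative on the finite set (4.3).**

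These states have the same oscillator structure as one family of BPS operators on the five-brane Coulomb branch [14]. They are supergravity modes, so S-duality carries them to fluctuations of the D5 solution with the same $M^2$.

It is useful to define $v_L=(\sqrt a\,m_A,\sqrt b\,m_B,P)$, for which $u_L\cdot v_L=\nu$. Equation (4.1) becomes

$$
\frac k4M^2=|v_L-\nu u_L|^2+a(j_A^2-m_A^2)+b(j_B^2-m_B^2)+aj_A+bj_B-\nu . \tag{4.4}
$$

The same identity holds with the right-moving charges.

### 4.2 Stability of Background II

For the parameters (2.7), equations (4.2) give $P=-\nu$ and $\nu=aq_Am_A+bq_Bm_B$. The terms quadratic in $\nu$ cancel in (4.1), leaving

$$
M^2=\frac4{k_A}\Big[j_A(j_A+1)-q_Am_A\Big]+\frac4{k_B}\Big[j_B(j_B+1)-q_Bm_B\Big]. \tag{4.5}
$$

The minimum of each bracket over $m_I$ is $j_I(j_I+1-|q_I|)$. It vanishes at $j_I=0$, and it is negative for some spin exactly when $|q_I|>\frac32$. Hence

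$$
\boxed{\ \text{Background II is tachyon-free}\iff |Q_A|\le\tfrac34\,e_Ar_+^2\ \text{ and }\ |Q_B|\le\tfrac34\,e_Br_+^2\ } \tag{4.6}
$$

Here $R=\sqrt k/(1+aq_A^2+bq_B^2)$, so the assumption $R\ge5$ covers the whole square $|q_I|\le\frac32$ once $k\ge265$. The untwisted cigar and the supersymmetric points lie inside this square.

The first mode to become unstable has spin $\frac12$ on one sphere and

$$
M^2=\frac{3-2|q_I|}{k_I}.
$$

It is a doublet of the unbroken $SU(2)$ of that sphere. The four-dimensional truncation used in [2,3] keeps only singlets of this group and cannot contain it.

The instability has a magnetic origin, which gives a check of (4.5) to first order in $q_I$. At $q_I=0$ the mode has orthonormal-frame profile $\mathrm{sech}^2(\rho/2)$ and measure $\sinh\rho\,d\rho$. The field strength of $\mathcal A_I$ is $(4q_I/k_I)\,\mathrm{sech}^2(\rho/2)$, with expectation value $2q_I/k_I$. A left-moving charge couples to right-moving spin with gyromagnetic ratio 2 [19]. The resulting shift has magnitude $4|q_Im_I|/k_I$, as in (4.5).

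### 4.3 Massless states and the supersymmetric backgrounds

For $j_A=j_B=0$, equations (4.1) and (4.2) give $\nu=P=M^2=0$ for all $u_{L,R}$. This state and its conjugate are **two normalisable massless real scalars**. They continue the zero modes of the untwisted cigar [16,17] to the whole family. The vanishing of the holographic central charge at the tip, found in [2], therefore does not imply a gap at tree level.

In the supersymmetric family (2.10) we have $\nu=am_A+bm_B$, so (4.4) is non-negative. It vanishes only if

$$
m_A=j_A=m_B=j_B=\nu,\qquad P=0 .
$$

The second equation in (4.2) then gives $\nu\le(|\alpha_R|+|\beta_R|)\,\nu$. Since $|\alpha_R|+|\beta_R|\le\sqrt{1-\lambda_R^2}<1$, this forces $\nu=0$. The two scalars above are thus the only massless NS–NS states.

All other entries in the finite list (4.3) are strictly positive and depend continuously on $u_{L,R}$. Consequently, each supersymmetric background with $R>5$ has an open four-dimensional neighbourhood of tachyon-free backgrounds.

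For the supersymmetric solution of [2], where $R\ge5$ means $k\ge100$, we can find the next mass in the entire string spectrum.

- **NS–NS states.** Take a state of $\mathcal D_j^+$ with $M^2<1/k$. The right constraint is $\bar\mu=-P$. If $\bar\mu\ge j$, then $\frac k4M^2\ge j>\frac12$, a contradiction. So $\bar\mu=j-1$ and
$$
\tfrac k4M^2=aj_A(j_A+1)+bj_B(j_B+1)-(j-1).
$$
If $\mu\ge j$, the left constraint gives $j\le aj_A+bj_B+\max(a,b)$, and so $\frac k4M^2\ge\min(a,b)$. If $\mu=j-1$, the mass is (4.5) with $q_I=1$. Its smallest non-zero value is $\frac k4M^2=\frac14\min(a,b)$.

- **Right-moving Ramond states.** The right-movers factorise into a cigar and two $SU(2)$ models. The cigar has $h-c/24\ge0$, and each $SU(2)$ has $h-c/24\ge(j_I+\frac12)^2/k_I$. Hence $M^2\ge1/k$.

- **R–NS states.** The supercharges pair these with NS–NS states of the same mass.

The two massless scalars and their superpartners are therefore separated from all other propagating string states by

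$$
M_1=\frac{1}{\sqrt{\max(N_A,N_B)}} . \tag{4.7}
$$

### 4.4 Maldacena–Wilson loops

In the D5 frame, consider a string with profile $\rho(x)$, placed at the angles where $\Sigma$ is smallest. This is consistent because those angles are critical points of $\Sigma$ and the metric has no cross terms with $d\rho$ or $dx$. Along the string $\Sigma=\Sigma_{\min}+X$, and the Nambu–Goto energy is

$$
E=\frac{e^{-\Phi_0}}{2\pi}\int dx\,\sqrt{\Sigma\,\Big(1+\frac k4\rho'^2\Big)} .
$$

For a turning point $\rho_0$, the conserved Hamiltonian gives

$$
L_{QQ}=\sqrt{k\,\Sigma(\rho_0)}\int_{\rho_0}^\infty\frac{d\rho}{\sqrt{\cosh\rho-\cosh\rho_0}},\qquad \frac{dE_{QQ}}{dL_{QQ}}=\frac{e^{-\Phi_0}}{2\pi}\sqrt{\Sigma(\rho_0)} .
$$

The separation diverges logarithmically as $\rho_0\to0$. The potential then becomes linear, with tension $e^{-\Phi_0}\sqrt{\Sigma_{\min}}/2\pi$. This is positive by (2.9), so every member of the family confines in the sense of [2].

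## 5 Conclusions and future research

The confining I-brane solution belongs to a larger family of smooth, exactly solvable string backgrounds. Four supercharges survive on a two-dimensional subfamily. The exact spectrum gives a sharp stability criterion and shows that confinement coexists with massless scalars.

All spectral statements here are at string tree level. Several questions remain open:

- What is the end point of the instability at $|q_I|>\frac32$?
- Which backgrounds are stable for $R<5$? Equations (3.2) and (3.3) still hold, but winding states can become light.
- Do loop or non-perturbative effects lift the massless scalars or destabilise the non-supersymmetric vacua?

## Appendix A. Derivation of the backgrounds

### A.1 The gauged action

Use coordinates $\rho$, $\psi_0=\tau+\sigma$ and $\phi_0=\tau-\sigma$ on $SL(2,\mathbb R)$. The bosonic Lagrangian of the numerator in (3.1) is

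$$
\begin{aligned}
\mathcal L_0={}&\frac k4\Big(\partial\rho\bar\partial\rho-\partial\phi_0\bar\partial\phi_0-\partial\psi_0\bar\partial\psi_0-2\cosh\rho\,\partial\phi_0\bar\partial\psi_0+\partial\eta\bar\partial\eta\Big)\\
&+\sum_I\frac{k_I}4\Big(\partial\theta_I\bar\partial\theta_I+\partial\phi_I\bar\partial\phi_I+\partial\psi_I\bar\partial\psi_I+2\cos\theta_I\,\partial\phi_I\bar\partial\psi_I\Big).
\end{aligned}
$$

We gauge the vectors

$$
\xi_L=\partial_{\psi_0}+\alpha_L\partial_{\psi_A}+\beta_L\partial_{\psi_B}+\lambda_L\partial_\eta,\qquad \xi_R=\partial_{\phi_0}+\alpha_R\partial_{\phi_A}+\beta_R\partial_{\phi_B}+\lambda_R\partial_\eta .
$$

Their metric duals are $\frac k4\Theta_{L,R}$, with

$$
\begin{aligned}
\Theta_L&=-\omega_3^0+\frac{\alpha_L}a\omega_3^A+\frac{\beta_L}b\omega_3^B+\lambda_L\,d\eta, &\omega_3^0&=d\psi_0+\cosh\rho\,d\phi_0,\\
\Theta_R&=-\bar\omega_3^0+\frac{\alpha_R}a\bar\omega_3^A+\frac{\beta_R}b\bar\omega_3^B+\lambda_R\,d\eta, &\bar\omega_3^0&=d\phi_0+\cosh\rho\,d\psi_0 .
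\end{aligned} \tag{A.1}
$$

Because $u_{L,R}$ are unit vectors,

$$
\Theta_L(\xi_L)=\Theta_R(\xi_R)=0,\qquad \Theta_L(\xi_R)=\Theta_R(\xi_L)=-\Sigma . \tag{A.2}
$$

Write $\Theta_{L,z}$ and $\Theta_{R,\bar z}$ for the components of the pull-backs. Under a local shift by $\epsilon\,\xi_L+\bar\epsilon\,\xi_R$, and up to a total derivative,

$$
\delta\mathcal L_0=\frac k2\big(\bar\partial\epsilon\,\Theta_{L,z}+\partial\bar\epsilon\,\Theta_{R,\bar z}\big),\qquad \delta\Theta_{L,z}=-\Sigma\,\partial\bar\epsilon,\qquad \delta\Theta_{R,\bar z}=-\Sigma\,\bar\partial\epsilon .
$$

With $\delta\bar A=\bar\partial\epsilon$ and $\delta A=\partial\bar\epsilon$, the invariant Lagrangian is therefore

$$
\mathcal L=\mathcal L_0-\frac k2\big(\bar A\,\Theta_{L,z}+A\,\Theta_{R,\bar z}+\Sigma\,A\bar A\big).
$$

The gauge field equations give $\bar A=-\Theta_{R,\bar z}/\Sigma$ and $A=-\Theta_{L,z}/\Sigma$. Substituting,

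$$
\mathcal L=\mathcal L_0+\frac{k}{2\Sigma}\,\Theta_{L,z}\Theta_{R,\bar z},\qquad e^{-2\Phi}\propto\Sigma . \tag{A.3}
$$

Gauge transformations act by $\delta\tau=(\epsilon+\bar\epsilon)/2$ and $\delta\eta=\lambda_L\epsilon+\lambda_R\bar\epsilon$. Since $\lambda_L\ne\lambda_R$, each orbit meets the slice $\tau=\eta=0$ exactly once. On this slice (A.1) reduces to (2.5), and the symmetric and antisymmetric parts of (A.3) give (2.6).

The group metric has signature $(9,1)$. By (A.2) and (2.9), $\xi_L$ and $\xi_R$ span a Lorentzian plane at every point. The metric in (A.3) is the projection of the group metric onto the orthogonal complement of that plane. It is therefore positive definite on the quotient.

### A.2 The asymptotic region

Write $\Theta_L=X\,d\sigma+\vartheta_L$, $\Theta_R=-X\,d\sigma+\vartheta_R$ and $\Sigma=X+s$. Then

$$
2X\,d\sigma^2+\frac{2\Theta_L\Theta_R}{\Sigma}=\frac{2Xs\,d\sigma^2+2X\,d\sigma\,(\vartheta_R-\vartheta_L)+2\vartheta_L\vartheta_R}{X+s}. \tag{A.4}
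$$

As $X\to\infty$, the cross terms and the angular part of $s$ are absorbed into round sphere metrics by

$$
\psi_A'=\psi_A-\alpha_L\sigma,\quad \phi_A'=\phi_A+\alpha_R\sigma,\quad \psi_B'=\psi_B-\beta_L\sigma,\quad \phi_B'=\phi_B+\beta_R\sigma .
$$

The remaining coefficient of $\frac k4d\sigma^2$ is

$$
2-2\lambda_L\lambda_R-(1-\lambda_L^2)-(1-\lambda_R^2)=(\lambda_L-\lambda_R)^2,
$$

which gives (2.8). In the same limit $H_3\to-\sum_I\frac{k_I}4\sin\theta_I\,d\theta_I\wedge d\phi_I'\wedge d\psi_I'$ and $\Phi\to-\rho/2+\text{const}$. This is Background I.

### A.3 Recovering Background II

Set $u_R=(0,0,-1)$ and $\lambda=\lambda_L$, so that $\Sigma=\cosh\rho+\lambda$. Completing the squares in (A.4) gives the sphere terms and the three-form of (2.2), with

$$
(\mathcal A_A,\mathcal A_B)=(\alpha_L,\beta_L)\,\frac{X}{\Sigma}\,d\sigma,\qquad ds_2^2=\frac k4\Big[d\rho^2+(1+\lambda)^2\frac{\sinh^2\rho}{\Sigma^2}\,d\sigma^2\Big].
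$$

Now put

$$
r^2=e^{-2\Phi_0}\Sigma,\qquad r_\pm^2=e^{-2\Phi_0}(\lambda\pm1),\qquad \varphi=-\frac k4(1+\lambda)\,\sigma .
$$

Then $f_s=4\sinh^2\rho/(k\Sigma^2)$, and $ds_2^2$ is the $(r,\varphi)$ metric of (2.2). Since $r^{-2}-r_+^{-2}=-X/(r_+^2\Sigma)$, the connections agree when $(\alpha_L,\beta_L)=(1+\lambda)(aq_A,bq_B)$.

The condition $|u_L|=1$ becomes

$$
aq_A^2+bq_B^2=\frac{1-\lambda}{1+\lambda}=-\frac{r_-^2}{r_+^2},
$$

which is the product-of-roots relation for $f_s$. This proves (2.7). The period $\pi k(1+\lambda)/2$ of $\varphi$ also agrees with [2].

## Appendix B. Counting the supercharges

We treat the left-movers; the right-movers are analogous. The fermions couple to $\bar A$ through a generator $T$ that rotates three orthogonal planes with weights $(1,\alpha_L,\beta_L)$. After eliminating $\bar A$, their connection is $(\Theta_R/\Sigma)\,T$. This is the torsionful connection in the gravitino variation.

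At $\rho=0$ its curvature along the $(\rho,\sigma)$ plane is $-T\,dX\wedge d\sigma/\Sigma$, which is non-zero. Any Killing spinor must therefore be annihilated by $T$.

Let the spinor have charges $(s_0,-s_A,-s_B)$ under shifts of $(\psi_0,\psi_A,\psi_B)$, with each $s=\pm\frac12$. The condition is

$$
s_0=\alpha_Ls_A+\beta_Ls_B . \tag{B.1}
$$

Cauchy–Schwarz and $a+b=1$ give $|\alpha_L|+|\beta_L|\le\sqrt{1-\lambda_L^2}$. So (B.1) has a solution only if $|\alpha_L|=a$, $|\beta_L|=b$ and $\lambda_L=0$.

Conversely, take $(\alpha_L,\beta_L,\lambda_L)=(a,b,0)$. Including $\mathbb R^{1,1}$, there are twelve fermions and 64 spin fields. We impose the conditions of Section 3(a) in turn.

1. Equation (B.1) requires $s_0=s_A=s_B$, leaving 16.
2. The fermionic gauge constraint requires Clifford multiplication by the null form $\Theta_L$ to vanish, leaving 8.
3. The cubic term of the worldsheet supercurrent acts, up to a constant, as Clifford multiplication by $s_0\omega_3^0-s_A\omega_3^A-s_B\omega_3^B$. By (A.1) this form equals $-s_0\Theta_L$, so there is no further condition.
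4. The GSO projection leaves 4.

The two chiralities cannot both contribute, since that would require $\lambda_L=\lambda_R=0$.

## Appendix C. Light states. Detailed calculations

We assume $R\ge5$, so $k\ge25$ by (2.8). An NS–NS state with $M^2<1/k$ then has

$$
h<\frac12+\frac1{4k}\le0.51,\qquad \sqrt h<\frac57 . \tag{C.1}
$$

### C.1 A bound on the conformal weight

Consider either chirality and drop its label. Put $v=(\sqrt a\,m_A,\sqrt b\,m_B,P)$. The constraint (3.3) reads $u\cdot v=\mu+kw/2$. Let $v_\perp$ be the part of $v$ orthogonal to $u$.

Split each simple factor into its Cartan supermultiplet and the corresponding coset. Equation (3.2) becomes

$$
h=h_0+h_A+h_B+\frac{|v_\perp|^2}{k}+\ell_\perp, \tag{C.2}
$$

where

$$
h_0=\frac{\mu^2-j(j-1)}{k}+\ell_0,\qquad h_I=\frac{j_I(j_I+1)-m_I^2}{k_I}+\ell_I .
$$

The non-negative levels $\ell_0,\ell_A,\ell_B,\ell_\perp$ sum to $\ell$. Unitarity of the $SU(2)$ cosets gives $h_I\ge0$.

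We will use one elementary fact. Moving a Cartan charge $p\ge1$ units beyond its zero-mode range costs a level of at least $p-\frac12$. Indeed, each oscillator carries at most one unit of charge, and only one oscillator of the required charge has level $\frac12$.

By the identification in Section 3(b), every discrete representation can be written as $\mathcal D_j^{\pm,w}$ with $j\le(k+2)/4$. Set $j_*=\pm j$ for $\mathcal D_j^\pm$ and $j_*=0$ for the continuous series. With $n=\mu-j_*$, we claim that $kh_0\ge n^2$.

- In the continuous series, this follows from $-j(j-1)\ge\frac14$.
- In $\mathcal D_j^+$ with $n\ge0$, we have $kh_0\ge n^2+(2n+1)j$.
- In $\mathcal D_j^+$ with $n=-p<0$, we have $kh_0\ge p^2+(p-\frac12)(k-2j)\ge p^2$.

The case $\mathcal D_j^-$ follows by conjugation.

Define $Y=j_*+kw/2$. Then $v-Yu=nu+v_\perp$, and (C.2) gives

$$
|v_L-Yu_L|^2\le kh,\qquad |v_R-Yu_R|^2\le kh . \tag{C.3}
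$$

### C.2 Winding and oscillator states

The number $Y$ is the same for both chiralities, and $v_L$ and $v_R$ have the same third component $P$. Comparing third components in (C.3) gives $|Y|\,|\lambda_L-\lambda_R|\le2\sqrt{kh}$. Using (2.8) and (C.1),

$$
|Y|\le\frac{k\sqrt h}{R}<\frac k7,\qquad |v|\le|Y|+\sqrt{kh}<\frac{2k}7 . \tag{C.4}
$$

If $w\ne0$, then $|Y|\ge(k-2)/4>k/7$. Hence $w=0$ and $\ell\in\mathbb Z+\frac12$.

In the continuous series, (3.2) now gives $h\ge\frac12+\frac1{4k}$, contradicting (C.1). The state is therefore discrete, and by conjugation we take it in $\mathcal D_j^+$.

Let $p_0=j-\mu$ and $p_I=|m_I|-j_I$. When one of these integers is non-positive, the corresponding coset weight is at least its level. When it is positive,

$$
h_0=\ell_0-\frac{(2p_0-1)j-p_0^2}{k},\qquad h_I=\ell_I-\frac{(2p_I-1)|m_I|-p_I(p_I-1)}{k_I}.
$$

By (C.4), both $j/k$ and $|m_I|/k_I$ are less than $\frac27$. The level bound gives $2p_i-1\le2\ell_i$ for $i=0,A,B$. Thus $h_i\ge\frac37\ell_i$ in every case, and $h\ge\frac37\ell$.

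If $\ell\ge\frac32$, then $h\ge\frac9{14}$, again contradicting (C.1). So $\ell_L=\ell_R=\frac12$, which proves statement 1.

### C.3 The polarisation

At level $\frac12$, using $a+b=1$,

$$
\frac k4M^2=a\big(j_A+\tfrac12\big)^2+b\big(j_B+\tfrac12\big)^2+P^2-\big(j-\tfrac12\big)^2 . \tag{C.5}
$$

Suppose that $\mu\ge j$ for one chirality. There is only one oscillator, so at most one $|m_I|$ exceeds $j_I$, and by only one unit. The constraint (3.3) gives

$$
j\le|\alpha|j_A+|\beta|j_B+\max(|\alpha|,|\beta|)+\lambda P .
$$

Since $|\alpha|,|\beta|<1$, we have $\max(|\alpha|,|\beta|)<\frac12(1+|\alpha|+|\beta|)$. Therefore

$$
0<j-\tfrac12<|\alpha|\big(j_A+\tfrac12\big)+|\beta|\big(j_B+\tfrac12\big)+\lambda P .
$$

Cauchy–Schwarz with $|u|=1$ shows that (C.5) is then strictly positive.

A state with $M^2\le0$ must consequently have $\mu=\bar\mu=j-1$. At level $\frac12$ this fixes it to be the state in statement 2. Equations (3.2) and (3.3) reduce to (4.1) and (4.2).

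### C.4 Existence of the states

Take any $SU(2)$ quantum numbers for which (4.1) is non-positive. The identity (4.4) and its right-moving version give

$$
0\le aj_A+bj_B\le\nu,\qquad |v_{L,R}-\nu u_{L,R}|^2\le\nu .
$$

Comparing third components gives $\nu|\lambda_L-\lambda_R|\le2\sqrt\nu$. Hence $\nu\le k/R^2$, which proves (4.3). It also gives

$$
\frac12<j=\nu+1\le1+\frac k{25}<\frac{k+2}{4},\qquad j_I\le\frac{k_I}{25}\le\frac{k_I}2-1 .
$$

All three representations are therefore in the allowed ranges. The state obeys the gauge constraints and the GSO projection, and it is level matched. Its oscillators lie in spacelike directions that the gauging does not remove, so it has positive norm. This proves statement 3.

## References

[1] N. Itzhaki, D. Kutasov and N. Seiberg, *I-brane dynamics*, hep-th/0508025.

[2] C. Nunez, M. Oyarzo and R. Stuardo, *Confinement in (1+1) dimensions: a holographic perspective from I-branes*, arXiv:2307.04783.

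[3] F. Canfora, J. Oliva and M. Oyarzo, *New BPS solitons in N=4 gauged supergravity and black holes in Einstein–Yang–Mills-dilaton theory*, arXiv:2111.11915.

[4] A. Anabalón and S. F. Ross, *Supersymmetric solitons and a degeneracy of solutions in AdS/CFT*, arXiv:2104.14572.

[5] M. Barbosa, H. Nastase, C. Nunez and R. Stuardo, *Penrose limits of I-branes, twist-compactified D5-branes and spin chains*, arXiv:2405.08767.

[6] M. Barbosa, H. Nastase and L. S. Sousa, *Penrose limits and TsT for fibered I-branes*, arXiv:2510.24406.

[7] C. Nunez, M. Oyarzo and R. Stuardo, *Confinement and D5 branes*, arXiv:2311.17998.

[8] N. T. Macpherson, P. Merrikin and R. Stuardo, *Circle compactifications of Minkowski$_D$ solutions, flux vacua and solitonic branes*, arXiv:2412.15102.

[9] A. Fatemiabhari, C. Nunez, M. Piai and J. Rucinski, *On the stability of holographic confinement with magnetic fluxes*, arXiv:2411.16854.

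[10] C. Klimčík and A. A. Tseytlin, *Exact four dimensional string solutions and Toda-like sigma models from null-gauged WZNW theories*, hep-th/9402120.

[11] D. Israël, C. Kounnas, A. Pakman and J. Troost, *The partition function of the supersymmetric two-dimensional black hole and little string theory*, hep-th/0403237.

[12] E. J. Martinec and S. Massai, *String theory of supertubes*, arXiv:1705.10844; E. J. Martinec, S. Massai and D. Turton, *String dynamics in NS5-F1-P geometries*, arXiv:1803.08505.

[13] A. Dei and E. J. Martinec, *NS5-brane backgrounds and coset CFT partition functions*, arXiv:2403.17258.

[14] T. D. Brennan and E. J. Martinec, *Wrapped fivebranes redux*, arXiv:2012.00790.

[15] K. Sfetsos, *Rotating NS5-brane solution and its exact string theoretical description*, hep-th/9903201.

[16] D. Kutasov and D. A. Sahakyan, *Comments on the thermodynamics of little string theory*, hep-th/0012258.

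[17] A. Giveon and N. Itzhaki, *String theory at the tip of the cigar*, arXiv:1305.4799.

[18] J. Maldacena and H. Ooguri, *Strings in AdS$_3$ and the SL(2,R) WZW model. Part 1: The spectrum*, hep-th/0001053.

[19] J. G. Russo and A. A. Tseytlin, *Constant magnetic field in closed string theory: an exactly solvable model*, hep-th/9411099.
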